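% Claude. Autonomous unpublished manuscript
\magnification=1200
\input amstex
\documentstyle{amsppt}

\topmatter
\title
An Effective Dual Pigeonhole Principle\\
for Wreath Products
\endtitle
\subjclass
20F10, 20E22, 03D45
\endsubjclass
\abstract
We prove that a wreath product $A\wr D$ of finitely generated groups,
with $A$ non-trivial and $D$ infinite and recursively presented, has an
algorithm producing an element outside any given finite set.  It is
therefore never algorithmically finite, which answers two questions of
Klyachko and Mongush.  The proof combines an induction on finite sets
with an exponential bound on the number of balls in Cayley graphs.  We
also answer their question on direct products, by an example that is
not recursively presented.
\endabstract
\endtopmatter
\document

\head
1. Introduction
\endhead

A finite list cannot exhaust an infinite set.  This dual pigeonhole
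principle has a weak reading, that not everything is on the list, and a
strong reading, that a missing element can be exhibited.  The two come
apart when equality cannot be decided.  B\'enabou and Loiseau \cite2
proved, in intuitionistic type theory, a weak principle for maps
$X\to X\times2$ with $X$ inhabited and Kuratowski-finite, and Blass
\cite3 proved the strong one.  His method is to restrict a map to the
inverse image of the part already accounted for, and to handle the
restriction by induction over complemented proper subsets.  We study
the strong reading in finitely generated groups, where deciding equality means
solving the word problem.

For groups, the strong principle can fail badly.  Myasnikov and Osin
\cite{10} call a finitely generated group {\sl algorithmically
finite\/} if no algorithm lists infinitely many pairwise distinct
elements of it.  They constructed infinite, recursively presented,
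algorithmically finite groups, called {\sl Dehn monsters}.  Residually
finite ones were found by Khoussainov and Miasnikov \cite7 and by
Klyachko and Mongush \cite8.  The monster in \cite8 resembles a wreath
product, being a split extension of an infinite elementary abelian
group by another monster, and all its finite powers are algorithmically
finite.  Klyachko and Mongush asked the following
\cite{8, Questions~1--3}.
\roster
\item Is the direct product of two algorithmically finite groups always
algorithmically finite?
\item Is their wreath product, at least when the first factor is
finite?
\item Is there even one Dehn monster $D$ for which $(\Bbb Z/2)\wr D$ is
algorithmically finite?
\endroster
We know of no earlier answer to any of these.

Our main result, Theorem~4, is that $A\wr D$ satisfies the strong
principle whenever $A$ is non-trivial and $D$ is infinite and
recursively presented.  So the second and third questions have negative
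answers, and every Dehn monster is a counterexample for the second.  We
also answer the first question negatively, as Klyachko and Mongush
conjectured.  Our two factors, however, are not both recursively
presented, and we do not settle whether a product of two Dehn monsters
is a Dehn monster.

The proof of the main result has two parts.  A counting argument
produces, from any finite list, a bounded number of candidates, one of
which is missing from the list.  Restriction to inverse images then
reduces the number of candidates to one.  The second part resembles the
proof of \cite{3, Theorem~2}.  The first is the main new ingredient.

Section~2 fixes the terminology.  The induction is in Section~3, the
counting in Section~4, and the application to wreath products in
Section~5.  Section~6 treats direct products, and Section~7 discusses
some variants.

\head
2. Preliminaries
\endhead

We reason classically, and we abbreviate ``computably enumerable'' to
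``c.e.''  Elements of a finitely generated group are given by words in
the generators and their inverses.  The {\sl length\/} of an element is
the least length of a word representing it.  The group is {\sl
recursively presented\/} if the set of words representing 1 is c.e.

An {\sl avoider\/} for a finitely generated group is an algorithm that,
given $n$, produces a word for an element of length greater than $n$.
It is equivalent to ask for an algorithm that, given a finite list of
words, produces an element represented by none of them.  (For c.e.\
equivalence relations, this is known as a strong diagonal function
\cite1.)  Iterating an avoider lists pairwise distinct elements, so a
group with an avoider is not algorithmically finite.  None of these
properties depends on the finite generating set.

Fix $d\geq1$ and let $F$ be the free group on $d$ generators.  The $2d$
generators and inverses are called {\sl letters}, and $B_r$ is the set
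of elements of $F$ of length at most $r$.  For a normal subgroup $N$,
let $m_r(N)$ be the number of elements of length at most $r$ in $F/N$.
Put $m_{-1}(N)=0$ and $s_r(N)=m_r(N)-m_{r-1}(N)$.  Then
$s_r(N)\leq2d\,s_{r-1}(N)$ for $r\geq1$.  If $F/N$ is infinite, then no
$s_r(N)$ vanishes, so $m_r(N)>r$.

A {\sl pattern of radius\/} $r$ is an equivalence relation on $B_r$
that is the restriction of congruence modulo some normal subgroup $N$.
We write $|E|$ for the number of classes of a pattern $E$; thus
$|E|=m_r(N)$.  The pattern also determines $m_i(N)$ and $s_i(N)$ for
$i\leq r$.

Let $N_L$ be the normal closure of $N\cap B_L$.  Then $N_L\subseteq N$
and $N_L\cap B_L=N\cap B_L$.  Since $B_rB_r^{-1}=B_{2r}$, the subgroup
$N_{2r}$ and the pattern of $N$ of radius $r$ determine each other.

An equivalence relation $E$ on $B_r$ is a pattern if and only if the
normal closure of $\{gh^{-1}\mid g\mathrel Eh\}$ identifies no two
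$E$-inequivalent members of $B_r$.  Hence failing to be a pattern is a
c.e.\ property of $r$ and $E$.

Let $V$ be a finite abelian group, let $n\leq R$, and let $u:B_R\to V$.
We say that $u$ is $n$-{\sl short\/} for an equivalence relation on
$B_R$ if $u$ sums to zero over every class disjoint from $B_n$.  It is
$n$-short {\sl modulo\/} $N$ if it is $n$-short for the pattern of $N$
of radius $R$.  This happens if and only if $u$ is $n$-short for some
equivalence relation contained in that pattern, because a class of the
pattern disjoint from $B_n$ is a union of smaller classes disjoint from
$B_n$.  Therefore, if $F/N$ is recursively presented, being $n$-short
modulo $N$ is a c.e.\ property of $n$, $R$, and $u$.

The wreath product $A\wr D$ is the semidirect product of the group of
finitely supported functions $D\to A$ with $D$.  We identify $a\in A$
with the function having value $a$ at 1 and trivial values elsewhere,
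so that $gag^{-1}$ has value $a$ at $g$.  The generators of $A$ and $D$
together generate $A\wr D$.  If an element has length at most $n$, then
its function part is supported on elements of $D$ of length at most
$n$, as one sees by moving the letters from $D$ to the right end of a
word for it.

\head
3. An Induction on Finite Sets
\endhead

In this section we show how to pass from finitely many candidates for a
witness to a single one.

\proclaim{Theorem 1}
Let $K$ be a finite set, and let $(T_j)_{j\in K}$ be a family of c.e.\
subsets of $\Bbb N$ with empty intersection.  Then there are $j\in K$
and a computable function $t$ such that $t(n)\geq n$ and
$t(n)\notin T_j$ for all $n$.
\endproclaim

In the applications, $n\in T_j$ means that the $j$th candidate at stage
$n$ is a failure.  If the candidates never all fail at once, then one
of them succeeds along a computable sequence of stages.

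\demo{Proof}
We prove the assertion for all families indexed by $K$, assuming it for
all families indexed by proper subsets of $K$.  The empty family has
intersection $\Bbb N$, so there is some $i\in K$.

If $T_i$ is finite, choose $n_0$ larger than all its members and take
$j=i$ and $t(n)=\max(n,n_0)$.

If $T_i$ is infinite, there is a computable $f$ with $f(n)\geq n$ and
$f(n)\in T_i$ for all $n$.  The inverse images $f^{-1}(T_j)$, for
$j\in K-\{i\}$, are c.e.  Their intersection is empty, since $f$ would
send any member of it into all the $T_j$, including $T_i$.  The
induction hypothesis gives $j$ and a computable $t'$ with $t'(n)\geq n$
and $t'(n)\notin f^{-1}(T_j)$.  Take $t=f\circ t'$.
\qed\enddemo

The sets over which we induct are ordinary finite sets, so the
induction principle of \cite3 is elementary here.  The resemblance to
that paper is in the way it is used, with the hypothesis quantified over
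all data so that it applies after passing to inverse images.  As a
statement about c.e.\ sets, Theorem~1 is essentially Dekker's
observation \cite5 that simple sets are closed under intersection.

It matters that $K$ does not vary with $n$.  Among all the words of
length $n+1$ there is always one that succeeds in an infinite group,
even in a Dehn monster.

\head
4. Counting Patterns
\endhead

To keep the number of candidates bounded, we need to know that patterns
are scarce.  From now on let
$$
Q=(2d+2)^{28d}.
$$

\proclaim{Theorem 2}
For every $R$, we have $\sum_EQ^{-|E|}\leq1$, where the sum is over all
patterns $E$ of radius $R$.
\endproclaim

In particular, at most $Q^m$ patterns of a given radius have $m$
classes.  Listing the neighbors of each vertex of the Cayley graph
gives only a bound of the form $m^{O(dm)}$, which is too weak for our
purpose.  Much better bounds are known for finite groups \cite9, but we
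must deal with balls in arbitrary groups.

We shall add relators in order of length, a familiar device (see, for
example, \cite4).  The point is that a new relator either identifies
many pairs, through its cyclic permutations, or has a short
description.

\demo{Proof}
Fix $L\geq1$ and put $r=\lceil L/2\rceil$.  We first bound the number
of possibilities for $N_L$ when $P=N_{L-1}$ is given.

Fix a list $\Phi$ of members of $B_r$ representing, once each, the
elements of length exactly $r$ in $F/P$.  Let $k$ be the number of its
terms.  Consider any normal subgroup $N$ with $N_{L-1}=P$.  Since
$L-1\geq2r-2$, the subgroups $P$ and $N$ have the same pattern of
radius $r-1$.  Therefore
$$
k\leq2d\,s_{r-1}(N)\qquad\text{and}\qquad m_r(P)=m_{r-1}(N)+k.\tag1
$$

Call $(f,x,y)$ a {\sl triple\/} if $f\in\Phi$ and $x,y$ are words.  Its
{\sl relator\/} is $fxfy$ and its {\sl cost\/} is $|x|+|y|+2$.  We
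claim that, for every normal $M$ with $P\subseteq M\subseteq N_L$, the
subgroup $N_L$ is the normal closure of $M$ and the relators of some
triples of total cost at most
$$
6\bigl(m_r(M)-m_r(N_L)\bigr).\tag2
$$

Order $B_r$ linearly, and let $Z_M$ consist of the first elements of
its classes modulo $M$.  Enlarging $M$ can only shrink $Z_M$.  We prove
the claim for $M$, assuming it for every $M'$ such that $Z_{M'}$ is a
proper subset of $Z_M$.

If $M=N_L$, no triples are needed.  Otherwise there is a
$w\in N\cap B_L$ that is not in $M$.  Its length is exactly $L$,
because $N\cap B_{L-1}\subseteq P$.  Let $M'\subseteq N_L$ be the
normal closure of $M$ and $w$.  Write $w=a_1\cdots a_L$, extend the
sequence of letters periodically by $a_{t+L}=a_t$, and put
$$
f_t=a_{t+1}\cdots a_{t+r},\qquad
g_t=(a_{t+r+1}\cdots a_{t+L})^{-1}\qquad(t\geq0).
$$
Both lie in $B_r$, and $f_tg_t^{-1}$ is a conjugate of $w$.  So $f_t$
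and $g_t$ are congruent modulo $M'$ but not modulo $M$.

Let $\ell\geq1$ be the number of classes modulo $M$ that contain some
$f_t$.  In passing from $M$ to $M'$, each of these $\ell$ classes of
$B_r$ is merged with at least one other class of $B_r$.  Merging
$i\geq2$ classes into one lowers the number of classes by
$i-1\geq i/2$.  Hence
$$
m_r(M)-m_r(M')\geq\ell/2.\tag3
$$
In particular, the induction hypothesis applies to $M'$.

Next we show that $f_0$ has length exactly $r$ in $F/P$.  Suppose it
were congruent modulo $P$ to some $h\in B_{r-1}$.  Then $hg_0^{-1}$
would be in $N$ and would have length at most $(r-1)+(L-r)=L-1$, so it
would be in $P$.  This would put $w=f_0g_0^{-1}$ in $P$, contrary to
the choice of $w$.  Thus $f_0$ is congruent modulo $P$, and so modulo
$M$, to some $f\in\Phi$.

Now $f_{t+1}=a_{t+1}^{-1}f_ta_{t+r+1}$.  So, in the sequence
$f_0M,f_1M,\dots,f_rM$, each term is obtained from the preceding one by
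multiplying by one letter on each side.  The sequence has at most
$\ell$ distinct terms.  Cutting out the portions between repetitions,
we get from $f_0M$ to $f_rM$ in at most $\ell-1$ such steps.  Therefore
$f_r\equiv xf_0y'\pmod M$ for some words $x,y'$ of length at most
$\ell-1$.  If $L=2r$ then $w=f_0f_r$, and if $L=2r-1$ then
$w=f_0f_ra_1^{-1}$.  In either case
$$
w\equiv fxfy\pmod M,\qquad|x|\leq\ell-1,\quad|y|\leq\ell,
$$
with $y=y'$ or $y=y'a_1^{-1}$.  So $M'$ is the normal closure of $M$
and the relator of one triple.  Its cost is at most
$2\ell+1\leq3\ell$, which by \thetag3 is at most $6(m_r(M)-m_r(M'))$.
Adding this triple to those provided for $M'$ proves the claim.

Apply the claim with $M=P$.  Since $m_r(N_L)\geq m_{r-1}(N)$, it
follows from \thetag1 and \thetag2 that the total cost is at most $6k$.
Encode the triples as follows.  Go through $\Phi$ in order.  For each
$f$, write out the words $x$ and $y$ of all the triples that begin with
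$f$, putting a comma after each word, and then write a semicolon.  The
resulting string has at most $7k$ symbols; pad it with semicolons to
exactly $7k$.  This string, over an alphabet of $2d+2$ symbols,
determines $N_L$ once $P$ is given.  So by \thetag1 there are at most
$$
(2d+2)^{14d\,s_{r-1}(N)}
$$
possibilities for $N_L$.  The exponent depends only on the pattern of
radius $r-1$.

Use this bound for $L=2r-1$ and then for $L=2r$.  It shows that a
pattern $E'$ of radius $r-1$ extends to at most $Q^{s_{r-1}(E')}$
patterns of radius $r$.  Let $W_r$ be the sum of $Q^{-m_{r-1}(E)}$ over
the patterns $E$ of radius $r$.  Then $W_0=1$ and, grouping the
patterns according to their restrictions $E'$,
$$
W_r\leq\sum_{E'}Q^{s_{r-1}(E')-m_{r-1}(E')}
=\sum_{E'}Q^{-m_{r-2}(E')}=W_{r-1}.
$$
So $W_R\leq1$.  The theorem follows, because $|E|\geq m_{R-1}(E)$.
\qed\enddemo

\head
5. The Strong Dual Pigeonhole Principle for Wreath Products
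\endhead

We begin with functions taking values in a sufficiently large group.
For these, a single witness serves for all infinite quotients of $F$.

\proclaim{Theorem 3}
Let $V$ be a finite abelian group with $|V|\geq2Q$.  There is an
algorithm that, given $n$, produces $R\geq n$ and $u:B_R\to V$ such
that $u$ is not $n$-short modulo any normal subgroup of infinite index.
\endproclaim

\demo{Proof}
Let $\beta=|B_n|$, and choose $R\geq n$ with $2^{R+1}>|V|^\beta$.  Call
$u:B_R\to V$ {\sl good\/} if it is not $n$-short for any pattern of
radius $R$ with more than $R$ classes.  The pattern of a normal
subgroup of infinite index has more than $R$ classes, so it suffices to
find a good $u$.

Choose $u$ uniformly at random, and let $E$ be a pattern of radius $R$
with $|E|>R$.  At least $|E|-\beta$ of its classes are disjoint from
$B_n$.  The sums of $u$ over distinct classes are independent and
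uniformly distributed in $V$.  So the probability that $u$ is $n$-short
for $E$ is at most
$$
|V|^{\beta-|E|}\leq|V|^\beta\,2^{-|E|}Q^{-|E|}
\leq|V|^\beta\,2^{-R-1}Q^{-|E|}.
$$
By Theorem~2 and the choice of $R$, the sum of these probabilities is
less than 1.  Thus a good $u$ exists.

For any $u$, we can list the finitely many equivalence relations on
$B_R$ that have more than $R$ classes and for which $u$ is $n$-short.
The function $u$ is good if and only if all of them fail to be
patterns.  By Section~2, this is a c.e.\ condition.  Test it for all
$u$ in parallel, and output the first $u$ for which it is verified.
\qed\enddemo

\proclaim{Theorem 4}
Let $A$ and $D$ be finitely generated groups, with $A$ non-trivial and
$D$ infinite and recursively presented.  Then $A\wr D$ has an avoider.
In particular, it is not algorithmically finite.
\endproclaim

\demo{Proof}
Write $D=F/N$.  Choose $a\neq1$ in $A$, a word representing it, and a
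prime $p$ dividing its order (any prime if the order is infinite).
Then $a^i\neq1$ whenever $p$ does not divide $i$.

For $v:B_R\to\Bbb Z/p$, regard the values of $v$ as integers from 0 to
$p-1$ and form the word
$$
\hat v=\prod_{w\in B_R}wa^{v(w)}w^{-1},
$$
with the factors in any fixed computable order.  It represents the
function whose value at $g\in D$ is $a^i$, where $i$ is the sum of $v$
over the members of $B_R$ that represent $g$.  If $v$ is not $n$-short
modulo $N$, then this value is non-trivial at some $g$ of length
greater than $n$.  In that case $\hat v$ represents an element of
length greater than $n$ in $A\wr D$.

Choose $k$ with $p^k\geq2Q$, and apply Theorem~3 with
$V=(\Bbb Z/p)^k$.  Let $u_{n,1},\dots,u_{n,k}$ be the coordinates of
the function it produces on input $n$, and put
$$
T_j=\{n\mid u_{n,j}\text{ is $n$-short modulo }N\}.
$$
These sets are c.e., because $D$ is recursively presented.  Their
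intersection is empty, because a function into $V$ is $n$-short if all
its coordinates are.  Let $j$ and $t$ be given by Theorem~1.  Then, for
every $n$, the word $\hat u_{t(n),j}$ represents an element of length
greater than $t(n)\geq n$.  Computing this word is the required
algorithm.
\qed\enddemo

Taking $A=\Bbb Z/2$ and letting $D$ be any Dehn monster answers the
second and third questions of the introduction.

In fact we obtain a complete description.  If $A$ and $D$ are finitely
generated and $D$ is recursively presented, then $A\wr D$ is
algorithmically finite exactly when $A$ is trivial and $D$ is
algorithmically finite, or $D$ is finite and $A^{|D|}$ is
algorithmically finite.  Only the case of finite $D$ remains to be
checked.  There, a computable sequence of distinct elements of $A\wr D$
has a computable infinite subsequence in a single coset of $A^{|D|}$.
This subsequence can be translated into $A^{|D|}$ and rewritten in its
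generators.  The converse is immediate.

The proof of Theorem~4 also lists infinitely many distinct elements of
the group algebra $\Bbb F_p[D]$, for every prime $p$.  So, although
there are infinite, finitely generated, recursively presented,
algorithmically finite algebras over $\Bbb F_p$ \cite8, the group
algebra of a Dehn monster is never one of them.

\head
6. Direct Products
\endhead

For recursively presented groups, the strong dual pigeonhole
principle descends from a product to one of its factors.

\proclaim{Theorem 5}
If $G_1,\dots,G_k$ are finitely generated and recursively presented,
and if $G_1\times\dots\times G_k$ has an avoider, then some $G_j$ has
an avoider.
\endproclaim

\demo{Proof}
Generate the product by the generators of the factors, so that the
length of an element is the sum of the lengths of its coordinates.
Given $n$, compute an element of length greater than $kn$, and put $n$
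into $T_j$ if the $j$th coordinate of that element has length at most
$n$.  The sets $T_j$ are c.e.\ and have empty intersection.  With $j$
and $t$ as in Theorem~1, the $j$th coordinate of the element computed
from $t(n)$ has length greater than $n$.
\qed\enddemo

Without recursive presentations, this fails in a way that answers the
first question of the introduction.

Like the constructions in \cite{8, 10}, ours uses the
Golod--Shafarevich theorem.  Let $d=2$, and let $F^{(k)}$ consist of
those $w\in F$ for which $w-1$ is in the $k$th power of the
augmentation ideal of $\Bbb F_2[F]$.  These normal subgroups form a
decreasing sequence.  The quotients $F/F^{(k)}$ are finite and can be
computed uniformly in $k$, by truncating the Magnus expansion.  The
form of the theorem we need is the following (see \cite6).  Suppose
$r_i\in F^{(k_i)}$ and
$$
1-2\tau+\sum_i\tau^{k_i}<0\qquad\text{for some }\tau\in(0,1),
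$$
and let $N$ be the normal closure of the $r_i$.  Then the indices of
the subgroups $NF^{(k)}$ in $F$ are unbounded as $k\to\infty$.  The
inequality holds with $\tau=3/4$ if $k_i=i+10$ for $i=1,2,\dots$, since
the sum is then at most $3(3/4)^{10}<1/2$.

\proclaim{Theorem 6}
There are two-generator, algorithmically finite groups $G$ and $H$ such
that $G\times H$ has an avoider.  In particular, $G\times H$ is not
algorithmically finite.
\endproclaim

\demo{Proof}
Call a list $r_1,\dots,r_l$ of elements of $B_n$ {\sl
$n$-admissible\/} if $0\leq l\leq n$ and $r_i\in F^{(i+10)}$ for each
$i$.  Given $n$, we can compute all the $n$-admissible lists; let
$\lambda$ be their number.  By the Golod--Shafarevich theorem, we can
find by search a number $c_n$ such that $NF^{(c_n)}$ has index greater
than $\lambda|B_n|$ whenever $N$ is the normal closure of an
$n$-admissible list.  Each of the corresponding sets $B_nNF^{(c_n)}$
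then occupies less than $1/\lambda$ of the finite group $F/F^{(c_n)}$.
So we can compute a word $z_n$ such that
$$
z_n\notin B_nNF^{(c_n)}\qquad\text{for all such }N.\tag4
$$

The rest of the construction is not effective.  Let
$\sigma_1,\sigma_2,\dots$ be all the computable infinite sequences of
words.  We define relators $r_1,r_2,\dots$ and numbers
$0=n_0<n_1<\cdots$ by recursion.  At step $i$, choose $k\geq i+10$ such
that $k\geq c_n$ for all $n<n_{i-1}$.  As $F/F^{(k)}$ is finite, the
sequence $\sigma_{\lceil i/2\rceil}$ has terms $w$ and $w'$, at
different positions, that are congruent modulo $F^{(k)}$.  Put
$r_i=w^{-1}w'$, and choose $n_i>n_{i-1}$ with $r_i\in B_{n_i}$.

Let $G$ be the quotient of $F$ by the relators $r_i$ with $i$ odd, and
let $H$ be the quotient by those with $i$ even.  Each $\sigma_e$ has a
repetition in $G$, because of $r_{2e-1}$, and one in $H$, because of
$r_{2e}$.  So both groups are algorithmically finite.

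Consider any $n$, and let $i$ be such that $n_{i-1}\leq n<n_i$.  The
list $r_1,\dots,r_{i-1}$ is $n$-admissible; let $N$ be its normal
closure.  For $j>i$ we have $n<n_{j-1}$, so $r_j\in F^{(c_n)}$.  Thus
$NF^{(c_n)}$ contains all the relators except possibly $r_i$.  One of
$G$ and $H$ does not have $r_i$ among its defining relators, and by
\thetag4 the word $z_n$ has length greater than $n$ in that group.
Hence $(z_n,z_n)$ has length greater than $n$ in $G\times H$.  Since
$z_n$ is computed from $n$, we have an avoider.
\qed\enddemo

By Theorem~5, these two groups cannot both be recursively presented.
More generally, if a product of two Dehn monsters is not
algorithmically finite, then it has a computable sequence of distinct
elements but no avoider.  So a counterexample consisting of Dehn
monsters would have to be of a different kind from ours.

\head
7. Variants
\endhead

We close with three comments on the hypotheses and the constructive
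content of the theorems.

First, Theorem~2 cannot be extended from normal subgroups to arbitrary
ones, that is, from Cayley graphs to Schreier graphs.  Let $d=2$, and
let the generators $x$ and $y$ act on $\Bbb Z/m$ on the right, $x$ by
adding 1 and $y$ by an arbitrary permutation.  Call two members of
$B_m$ equivalent if they send 0 to the same point.  This relation has
$m$ classes.  It determines the permutation, because $x^i$ and $x^iy$
are in $B_m$ for $0\leq i<m$.  So there are $m!$ such relations, which
is more than $Q^m$ for large $m$.  Normality entered the proof when we
used the cyclic permutations of a relator.

Second, the recursive presentation in Theorem~4 was needed only to
apply Theorem~1.  If $A$ is a finite abelian group of order at least
$2Q$, then Theorem~3 applies directly with $V=A$.  It gives one
algorithm that is an avoider for $A\wr D$ for every infinite
$d$-generator group $D$, whatever the complexity of its relations.  We
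do not know whether $(\Bbb Z/2)\wr D$ can be algorithmically finite for
an infinite $D$ that is not recursively presented.

Finally, Theorem~3 has an intuitionistic reading, close to the
principle from which we started.  Fix $n$, and let $R$ and the good
function $u$ be as in its proof.  In any group with $d$ distinguished
generators, if $u$ is $n$-short then the pattern of radius $R$ has at
most $R$ classes, and so every word of length $R$ equals a shorter one.
Both the hypothesis and the conclusion of this implication are built
from equations by finite conjunctions and disjunctions.  Such
implications pass from classical to intuitionistic logic, as in the use
of Barr's theorem in \cite{3, Theorem~3}.  The conclusion makes the
group Kuratowski-finite.  So, intuitionistically and without decidable
equality, the one function $u$ fails to be $n$-short in every
$d$-generator group that is not Kuratowski-finite.

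\Refs

\ref\no1
\by U. Andrews, S. Badaev, and A. Sorbi
\paper A survey on universal computably enumerable equivalence relations
\inbook Computability and Complexity
\bookinfo Lecture Notes in Computer Science 10010
\publ Springer \yr2017 \pages418--451
\endref

\ref\no2
\by J. B\'enabou and B. Loiseau
\paper Orbits and monoids in a topos
\jour J. Pure Appl. Algebra \vol92 \yr1994 \pages29--54
\endref

\ref\no3
\by A. Blass
\paper An induction principle and pigeonhole principles for K-finite sets
\jour J. Symbolic Logic \vol60 \yr1995 \pages1186--1193
\endref

\ref\no4
\by B. H. Bowditch
\paper Continuously many quasiisometry classes of 2-generator groups
\jour Comment. Math. Helv. \vol73 \yr1998 \pages232--236
\endref

\ref\no5
\by J. C. E. Dekker
\paper Two notes on recursively enumerable sets
\jour Proc. Amer. Math. Soc. \vol4 \yr1953 \pages495--501
\endref

\ref\no6
\by M. Ershov
\paper Golod--Shafarevich groups: a survey
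\jour Internat. J. Algebra Comput. \vol22 \yr2012
\finalinfo article 1230001
\endref

\ref\no7
\by B. Khoussainov and A. Miasnikov
\paper Finitely presented expansions of groups, semigroups, and algebras
\jour Trans. Amer. Math. Soc. \vol366 \yr2014 \pages1455--1474
\endref

\ref\no8
\by A. A. Klyachko and A. K. Mongush
\paper Residually finite algorithmically finite groups, their subgroups
and direct products
\jour Math. Notes \vol98 \yr2015
\finalinfo arXiv:1402.0887
\endref

\ref\no9
\by A. Lubotzky
\paper Enumerating boundedly generated finite groups
\jour J. Algebra \vol238 \yr2001 \pages194--199
\endref

\ref\no10
\by A. Myasnikov and D. Osin
\paper Algorithmically finite groups
\jour J. Pure Appl. Algebra \vol215 \yr2011 \pages2789--2796
\endref

\endRefs
\enddocument
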